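\documentclass[oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[The weak type $(1,1)$ maximal inequality does not tensorize]
{The weak type $(1,1)$ maximal inequality for semigroups does not tensorize}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{\sS_t\}_{t>0}$ and $\{\sT_t\}_{t>0}$ be two symmetric diffusion
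semigroups whose maximal operators
$$\sS^*f=\sup_{t>0}|\sS_tf| \quad\text{and}\quad \sT^*f=\sup_{t>0}|\sT_tf|$$
are of weak type $(1,1)$. For the classical semigroups it has been verified,
one case at a time, that the one-parameter semigroup
$\{\sS_t\otimes\sT_t\}_{t>0}$ inherits this property.

We show that there is no general principle of this kind, and we determine
the semigroups $\sT$ that preserve the weak type inequality of every $\sS$:
they are exactly those for which $\sT^*$ is bounded on $L_1$. We also solve the
corresponding problem for almost everywhere convergence. In particular, for
every $\sT$ with a heat kernel on a nonatomic space there exist a semigroup
$\sS$ with $\sS^*$ of weak type $(1,1)$ and an integrable function $F$ such that
$(\sS_t\otimes\sT_t)F$ diverges on a set of positive measure as $t\to0$.
The semigroup $\sS$ is a martingale semigroup fed by moving sources.
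\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the endpoint $p=1$ of the maximal theorem for
semigroups. Following Stein \cite[Chapter III]{St}, by a symmetric diffusion
semigroup on a $\sigma$-finite measure space $(Y,\nu)$ we mean a semigroup
$\sT=\{\sT_t\}_{t>0}$ with the following properties:
\begin{enumerate}
\item[(a)] every $\sT_t$ preserves positivity, and $\sT_t1=1$;
\item[(b)] every $\sT_t$ is contractive on all $L_p(Y)$, $1\le p\le\infty$,
and selfadjoint on $L_2(Y)$;
\item[(c)] $\sT_t\to\Id$ strongly on $L_2(Y)$ as $t\to0$.
\end{enumerate}
Such a semigroup is strongly continuous on $L_1(Y)$ as well
\cite[Theorem 1.4.1]{Da}. Its maximal operator is
$$\sT^*f=\sup_{t>0}|\sT_tf|.$$
To avoid choosing versions, we take all pointwise suprema and limits in $t$
along the rationals. By strong continuity, $\sT^*f$ is then the lattice
supremum over all $t>0$.

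Stein proved that $\sT^*$ is bounded on $L_p(Y)$ and that $\sT_tf\to f$ a.e.\
as $t\to0$ whenever $f\in L_p(Y)$, $1<p<\infty$. We say that $\sT$ is
\emph{of weak type $(1,1)$} if
$$\|\sT^*f\|_{1,\infty}:=\sup_{\lambda>0}\lambda\,\nu\{\sT^*f>\lambda\}
\le C\|f\|_1,\quad\forall f\in L_1(Y).$$
In this case the a.e.\ convergence extends to $L_1(Y)$. It has been known since
the work of Ornstein \cite{Or} that positivity and selfadjointness do not
suffice for pointwise theorems in $L_1$; see also Tao \cite{Ta}.

\medskip

Most multidimensional semigroups of classical analysis are tensor products
$\sS\otimes\sT=\{\sS_t\otimes\sT_t\}_{t>0}$ of simpler ones. Note that both
factors run with the same time, so the usual multiparameter counterexamples do
not apply. This leads to the tensorization problem:

\begin{quote}
\emph{If $\sS$ and $\sT$ are of weak type $(1,1)$, is $\sS\otimes\sT$ of weak
type $(1,1)$? Does $(\sS_t\otimes\sT_t)F$ at least converge a.e.\ as $t\to0$
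for every integrable $F$?}
\end{quote}

Positive answers have been obtained for particular semigroups, by arguments
specific to their kernels. Muckenhoupt \cite{Mu} treated the Hermite and
Laguerre semigroups in dimension one. The passage to higher dimensions is due
to Sj\"ogren \cite{Sj} in the first case and to Dinger \cite{Di} in the second.
Very recently, Nowak \cite{No} proved the weak type inequality for mixed
products of Hermite, Laguerre and Jacobi semigroups, and pointed out that it
does not follow directly from the inequalities for the three factors. A related
stability question, for convolution powers on $\mathbb Z$, was raised by Cuny
\cite[Section 2.1]{Cu}. We know of no earlier general theorem or counterexample.

We show that the answer to both parts of the problem is negative. More
precisely, for each part we characterize the semigroups $\sT$ for which the
answer is positive whatever $\sS$ is.

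\medskip

Below, $A\lesssim B$ stands for $A\le CB$ with a numerical constant $C$, and
$|E|$ is the Lebesgue measure of $E\subset[0,1)$.

Our first theorem provides the semigroup used in all the counterexamples. It is
of weak type $(1,1)$, but some of its orbits reach the size of an extremal
weak-$L_1$ function during \emph{every} short time interval of a prescribed
range.

\begin{thm}\label{thm:S}
For each $m\ge1$ let $N_m\ge1$ be an integer, let $W_m\ge1$ be a power of $2$,
and let $0<\delta_m\le1\le R_m$. Then there exist a finite measure space
$(X,\mu)$, consisting of $[0,1)$ with Lebesgue measure and countably many atoms,
a symmetric diffusion semigroup $\sS$ on $X$, sets $G_m\subset[0,1)$ with
$|G_m|\ge1-2^{-m}$, and, for $1\le i\le N_m$, probability densities $g_{m,i}$
on $X$ and functions $w_{m,i}:[0,1)\to[1,W_m]$, with the following properties.
\begin{enumerate}
\item[(i)] $\|\sS^*f\|_{1,\infty}\lesssim\|f\|_1$ for all $f\in L_1(X)$.
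\item[(ii)] For each $m$, the functions $w_{m,1},\dots,w_{m,N_m},\one_{G_m}$
are independent on $[0,1)$, and
$$|\{w_{m,i}\ge\lambda\}|\ge\frac1{2\lambda},\quad 1\le\lambda\le W_m.$$
\item[(iii)] For all $m,i$ and $s\in[\delta_m,R_m]$ there is a simple function
$t=t_{m,i,s}:[0,1)\to\mathbb Q\cap[s,s+\delta_m]$ such that
$$(\sS_{t(x)}g_{m,i})(x)\ge2^{-m-11}w_{m,i}(x)\quad\text{for a.e. }x\in G_m.$$
\end{enumerate}
\end{thm}

On $[0,1)$ the semigroup $\sS$ is close to an average of dyadic conditional
expectations. Markov operators of this form go back to Neveu \cite{Ne}, and we
use the semigroup version of Z.~Xu and H.~Zhang \cite[Theorem 1.1]{XZ}. The
atoms form long paths, along which mass travels at an almost constant speed
while leaking slowly into $[0,1)$ at moving points. Storing mass in a set of
tiny measure, and timing its release so that it lands on top of mass released
earlier, is the mechanism of the examples of Ornstein \cite{Or} and Tao
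\cite{Ta}. There it destroys the weak type inequality. Here the leak is so weak,
and different paths are so far out of phase, that the inequality survives.

The next theorem answers the first part of the problem.

\begin{thm}\label{thm:max}
For a symmetric diffusion semigroup $\sT$ on $(Y,\nu)$ the following are
equivalent:
\begin{enumerate}
\item[(i)] $\sS\otimes\sT$ is of weak type $(1,1)$ for every symmetric diffusion
semigroup $\sS$ of weak type $(1,1)$;
\item[(ii)] $\sT^*$ is bounded on $L_1(Y)$.
\end{enumerate}
\end{thm}

For the second part we need a local form of condition (ii). Call a measurable
set $B\subset Y$ \emph{regular} for $\sT$ if there are $\tau>0$ and $C<\infty$
such that
\begin{equation}\label{regular}
\int_B\sup_{0<t<\tau}|\sT_tf|\dd\nu\le C\|f\|_1,\quad\forall f\in L_1(Y).
\end{equation}
Measurable subsets of regular sets are regular. By exhaustion, $Y$ splits into
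a countable union $Y_{\rm reg}$ of regular sets and a set $Y_{\rm sing}$ which
contains no regular set of positive measure.

\begin{thm}\label{thm:ae}
Let $\sT$ be a symmetric diffusion semigroup on $(Y,\nu)$.
\begin{enumerate}
\item[(i)] For every symmetric diffusion semigroup $\sS$ of weak type $(1,1)$
on a space $X$ and every $F\in L_1(X\times Y)$,
$$\lim_{t\to0}\,(\sS_t\otimes\sT_t)F=F\quad\text{a.e. on }X\times Y_{\rm reg}.$$
\item[(ii)] There exist a symmetric diffusion semigroup $\sS$ of weak type
$(1,1)$ on a finite measure space $X\supset[0,1)$ and a nonnegative
$F\in L_1(X\times Y)$ such that
$$\limsup_{t\to0}\,(\sS_t\otimes\sT_t)F=\infty
\quad\text{a.e. on }[0,1)\times Y_{\rm sing}.$$
\end{enumerate}
\end{thm}

In the usual examples the singular part is the whole space.

\begin{corollary}\label{cor:kernel}
Suppose that $\nu$ has no atoms and that every $\sT_t$ has an integral kernel
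$p_t(y,z)$ with respect to $\nu$. Then the divergence in Theorem
\ref{thm:ae}\,{\rm(ii)} takes place a.e.\ on $[0,1)\times Y$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:kernel}]
Assume that \eqref{regular} holds for a set $B$ with $0<\nu(B)<\infty$. Let
$\Theta\subset\mathbb Q\cap(0,\tau)$ be finite and let $\{B_j\}$ be a finite
partition of $B$. Denote by $\tilde p_t(y,\cdot)$ the conditional expectation of
$p_t(y,\cdot)|_B$ with respect to this partition. Then
$$\iint_{B\times B}\max_{t\in\Theta}\tilde p_t
=\sum_j\int_B\max_{t\in\Theta}\sT_t\one_{B_j}\dd\nu\le C\nu(B).$$
The partition can be chosen so that $\tilde p_t$ is arbitrarily close to $p_t$
in $L_1(B\times B)$ for all $t\in\Theta$. Hence, by monotone convergence,
$P=\sup_{t<\tau}p_t$ is integrable on $B\times B$. Now divide $B$ into $k$ sets
$B_j$ of equal measure. We get
$$\nu(B)=\lim_{t\to0}\sum_{j}\int_{B_j}\sT_t\one_{B_j}\dd\nu
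\le\iint_{\bigcup_jB_j\times B_j}P .$$
The last domain has measure $\nu(B)^2/k$, so letting $k\to\infty$ gives a
contradiction. Thus $Y_{\rm reg}$ is a null set.
\end{proof}

The corollary applies to the heat and Poisson semigroups on $\mathbb R^d$, to
the Hermite, Laguerre and Jacobi semigroups, and to the heat semigroup of any
stochastically complete Riemannian manifold. It also shows that taking the two
factors equal does not help.

\begin{corollary}\label{cor:square}
There is a symmetric diffusion semigroup $\sU$ of weak type $(1,1)$ on a
probability space such that, for some integrable $F$,
$\limsup_{t\to0}(\sU_t\otimes\sU_t)F=\infty$ on a set of positive measure.
In particular, $\sU\otimes\sU$ is not of weak type $(1,1)$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:square}]
The heat semigroup $\sT$ on the circle is of weak type $(1,1)$. Let $\sS$ be
given by Corollary \ref{cor:kernel}, take $\sU=\sS\oplus\sT$ on the disjoint
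union of the two spaces, and normalize the measure. Then $\sS\otimes\sT$ is a
direct summand of $\sU\otimes\sU$.
\end{proof}

\begin{rem}
The semigroup of Theorem \ref{thm:S} has jumps and is not translation
invariant. Our results therefore do not decide the problem when both factors
are convolution semigroups, or when both are heat semigroups of manifolds. Nor
do they answer Cuny's question on $\mathbb Z$.
\end{rem}

Section \ref{sec:S} contains the construction and the proof of Theorem
\ref{thm:S}. We deduce Theorem \ref{thm:max} in Section \ref{sec:max} and
Theorem \ref{thm:ae} in Section \ref{sec:ae}.

\section{Proof of Theorem \ref{thm:S}}\label{sec:S}

The construction has two ingredients. Let $E_k$, $k\ge0$, be the conditional
expectation on $[0,1)$ with respect to the dyadic intervals of length $2^{-k}$.
Put
$$c_0(t)=1-e^{-2t},\qquad c_k(t)=e^{-2^kt}-e^{-2^{k+1}t}\quad(k\ge1).$$

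\begin{lemma}\label{lem:H}
The operators $\sH_t=\sum_{k\ge0}c_k(t)E_k$ form a symmetric diffusion semigroup
on $[0,1)$. For $f\ge0$ we have $\sH_tf\le\sup_kE_kf$ and $\sH_1f\le2\|f\|_1$.
\end{lemma}

\begin{proof}
The $c_k(t)$ are nonnegative with sum $1$. The operator $\sH_t$ fixes the
constants and multiplies the range of $E_k-E_{k-1}$ by $e^{-2^kt}$. This gives
the first assertion, which is a special case of \cite[Theorem 1.1]{XZ}, and the
first inequality. The second follows from $E_kf\le2^k\|f\|_1$ and
$\sum_{k\ge1}2^ke^{-2^k}\le1$.
\end{proof}

Given positive integers $D,M$ and $\varepsilon\ge0$, let $(Z_s)_{s\ge0}$ be the
continuous time Markov chain on the path
$$\Gamma=\{0,1/M,2/M,\dots,D\}$$
which jumps to the right neighbour at rate $M$ and to the left neighbour at rate
$\varepsilon M$, whenever these neighbours exist. We write $\mathbb P_z$ and
$\mathbb E_z$ for the chain started at $z$. If $\varepsilon>0$, the chain is
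reversible with respect to the weights $\varepsilon^{M(D-z)}$.

\begin{lemma}\label{lem:Z}
For every $D$ and $\eta>0$ there are $M$ and $0<\varepsilon\le1/2$ such that
\begin{equation}\label{transport}
\mathbb P_z\big(|Z_s-\min(z+s,D)|>\eta\big)\le\eta,
\quad\forall z\in\Gamma,\ s\ge0.
\end{equation}
\end{lemma}

\begin{proof}
For $\varepsilon=0$ we have $Z_s=\min(z+\Pi_{Ms}/M,D)$, where $\Pi$ is a
standard Poisson process. By Chebyshev's inequality, the probability in
\eqref{transport} is then at most $D/(M\eta^2)$ for $s\le D$. Fix $M$ so that
this is at most $\eta/2$. The transition matrix is continuous in $\varepsilon$,
uniformly for $s\le D$. Hence \eqref{transport} holds for $s\le D$ when
$\varepsilon$ is small. If $s>D$, then $\min(z+s,D)=D$, and it suffices to apply
the Markov property at time $s-D$ and the case $s=D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:S}]
We divide the proof into six steps.

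\medskip
\noindent\emph{Step 1. The parameters and the sources.}
Fix $m$. Everything in this step depends on $m$, which we mostly omit from the
notation. Choose positive integers $q$ and then $n$ with
$$2^q\ge13W^2,\qquad 2^{-n}\le\delta,\qquad n\ge N(q+\log_2W),$$
and put $h=2^{-n-q}$. Using disjoint blocks among the first $n$ binary digits
of $x$, define independent functions $w_1,\dots,w_N,\theta_1,\dots,\theta_N$ on
$[0,1)$ with the following distributions. Each $\theta_i$ is uniform on
$\{0,h,\dots,(2^q-1)h\}$. Each $w_i$ takes values in $\{1,2,4,\dots,W\}$, and
$|\{w_i\ge2^l\}|=2^{-l}$ for $1\le2^l\le W$. Then the lower bound in (ii) holds,
and
\begin{equation}\label{tail}
|\{w_i>\lambda\}|\le1/\lambda,\quad\lambda>0.
\end{equation}
Let $\bar w=\int_0^1w_i\ge1$. For an integer $K>q$ set
$$\alpha=\frac{2^{n-m}\bar w}{K},$$
and let $G$ be the set of $x$ for which at least $K/4$ of the binary digits in
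the places $n+2,\dots,n+K$ are equal to $1$. This set is independent of the
first $n$ digits, so (ii) holds. We fix $K$ so large that
\begin{equation}\label{K}
|G|\ge1-2^{-m},\qquad\alpha(R+1)\le\frac12,\qquad\alpha W\le1,
\qquad(q+1)W\le K.
\end{equation}
Put $\eta=2^{-n-K-3}$, so that $\eta\le h$ and $\eta W\le1$. Take an integer
$D\ge R+3$, and then $M$ and $\varepsilon$ from Lemma \ref{lem:Z}. Let
$\Gamma_1,\dots,\Gamma_N$ be disjoint copies of the path $\Gamma$.

Let $z\in\Gamma_i$, regarded as a real number, and let $n\le k\le n+K$. For
$x\in[0,1)$ we write
$$x\sim_kz\quad\text{if}\quad
\lfloor2^kx\rfloor\equiv\lfloor2^k(z+\theta_i(x))\rfloor\pmod{2^{k-n}}.$$
Inside each dyadic interval of length $2^{-n}$, the points $x\sim_kz$ form one
dyadic interval of length $2^{-k}$, and these intervals decrease as $k$ grows.
Define probability densities on $[0,1)$ by
$$\rho_z(x)=\frac{w_i(x)}{\bar w}\,2^K\one_{\{x\sim_{n+K}z\}}
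\quad\text{if }z\le D-1,\qquad\quad\rho_z=1\quad\text{if }z>D-1.$$
They are bounded by $\Lambda=2^KW$. For $z\le D-1$,
\begin{equation}\label{Erho}
E_k\rho_z(x)=\frac{w_i(x)}{\bar w}\,2^{k-n}\one_{\{x\sim_kz\}},
\quad n\le k\le n+K.
\end{equation}
Moreover $E_k\rho_z\le W$ for $k\le n$, and $E_k\rho_z=\rho_z$ for $k\ge n+K$.
Since $\sum_{l\ge k}c_l(r)=e^{-2^kr}$ for $k\ge1$, we obtain for every
$z\in\Gamma_i$ and $r>0$
\begin{equation}\label{Hrho}
\sH_r\rho_z(x)\le W+\frac{w_i(x)}{\bar w}\sum_{k=n+1}^{n+K}
2^{k-n}e^{-2^kr}\one_{\{x\sim_kz,\ z\le D-1\}}.
\end{equation}

\medskip
\noindent\emph{Step 2. The semigroup.}
Let $X$ be the disjoint union of $[0,1)$ and all the paths $\Gamma_{m,i}$. On
$[0,1)$ let $\mu$ be Lebesgue measure, and give $z\in\Gamma_{m,i}$ the mass
$$\mu(z)=\gamma_{m,i}\,\varepsilon_m^{M_m(D_m-z)}.$$
We choose the constants $\gamma_{m,i}>0$ one after another, so small that the
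masses of any two atoms differ by a factor of at least $2$ and
\begin{equation}\label{small}
\sum_{m,i}\Lambda_m^2\,\mu(\Gamma_{m,i})\le1.
\end{equation}
Let $\sQ_t$ act on each path as the transition operator of its chain. Then
$\sH_t\oplus\sQ_t$ is a symmetric diffusion semigroup on $X$; denote its
generator by $\mathcal L$. We join the paths to $[0,1)$ by the operator
\begin{align*}
Jf(z)&=\alpha_m\int_0^1\rho_z(x)f(x)\dd x, &&z\in\Gamma_{m,i},\\
Jf(x)&=\sum_{m,i}\alpha_m\sum_{z\in\Gamma_{m,i}}\rho_z(x)f(z)\mu(z),
&&x\in[0,1).
\end{align*}
Its kernel with respect to $\mu$ is nonnegative and symmetric. The function
$\kappa=J1$ equals $\alpha_m\le1$ on $\Gamma_{m,i}$, and is at most $1$ on
$[0,1)$ by \eqref{small}. So $J+1-\kappa$ is a symmetric Markov operator, and
the bounded operator $J-\kappa$ generates a symmetric diffusion semigroup. Set
$$\sS_t=e^{t(\mathcal L+J-\kappa)},\qquad\sV_t=e^{t(\mathcal L-\kappa)}.$$
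We use the bounded perturbation theorem, Duhamel's formula and Trotter's
product formula, in $L_1$ and in $L_2$; see \cite[Chapter III]{EN}. By Trotter's
formula, $\sS$ is a symmetric diffusion semigroup. The operator $\sV_t$ acts
separately on $[0,1)$ and on each path, and on nonnegative functions
\begin{equation}\label{V}
\sV_t=e^{-\alpha_mt}\sQ_t\ \text{ on }\Gamma_{m,i},\qquad
e^{-t}\sH_t\le\sV_t\le\sH_t\ \text{ on }[0,1).
\end{equation}
Duhamel's formula reads
\begin{equation}\label{duhamel}
\sS_tf=\sV_tf+\int_0^t\sV_rJ\sS_{t-r}f\dd r,\quad f\in L_1(X).
\end{equation}

\medskip
\noindent\emph{Step 3. Reduction of {\rm(i)} to the mass that starts on the
paths.}
We may assume that $f\ge0$ and $\|f\|_1=1$. At an atom $z$ we have
$\sS^*f(z)\le1/\mu(z)$. By the separation of the masses, the atoms with
$\mu(z)<1/\lambda$ have total measure at most $2/\lambda$. It thus remains to
estimate $\sS^*f$ on $[0,1)$.

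Let $\sigma_{m,i}$ be the restriction of the measure $f\mu$ to $\Gamma_{m,i}$,
regarded as a measure on $\mathbb R$. The total masses satisfy
$\sum_{m,i}\|\sigma_{m,i}\|\le1$. On $\Gamma_{m,i}$ we have
$J\sS_sf\le\alpha_m\Lambda_m$ for every $s$. So \eqref{V} and \eqref{duhamel}
give
$$\sS_sf\le\sQ_sf+\Lambda_m\quad\text{on }\Gamma_{m,i}.$$
By the reversibility of the chains and \eqref{small}, it follows that on $[0,1)$
$$J\sS_sf\le1+\sum_{m,i}\phi_{m,i}(s),\quad\text{where}\quad
\phi_{m,i}(s)=\alpha_m\int\mathbb E_z[\rho_{Z_s}]\dd\sigma_{m,i}(z).$$
If $t\le1$, we insert this in \eqref{duhamel}. If $t>1$, we do the same after
writing $\sS_tf=\sS_1(\sS_{t-1}f)$ and applying \eqref{duhamel} at time $1$. In
both cases Lemma \ref{lem:H} and \eqref{V} yield, a.e.\ on $[0,1)$,
\begin{equation}\label{reduction}
\sS_tf\le\sup_kE_k(f|_{[0,1)})+3+\sum_{m,i}u_{m,i}(t,\cdot),
\end{equation}
where
$$u_{m,i}(t,\cdot)=\int_0^{\min(t,1)}\sH_r\big(\phi_{m,i}(t-r)\big)\dd r.$$

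\medskip
\noindent\emph{Step 4. The contribution of one path.}
We again omit the index $m$. Put $I=[-3h,3h]+2^{-n}\mathbb Z$ and
$$a_i(t,x)=w_i(x)\,\sigma_i\big(x-\theta_i(x)-t+I\big).$$
We claim that
\begin{equation}\label{onepath}
u_i(t,x)\le2^{-m}a_i(t,x)+3\|\sigma_i\|,\quad t>0,\ x\in[0,1).
\end{equation}
Indeed, by \eqref{Hrho} and the definition of $\alpha$,
$$u_i(t,x)\le\alpha W\|\sigma_i\|+\frac{2^{-m}w_i(x)}K
\sum_{k=n+1}^{n+K}\int_0^t2^ke^{-2^kr}\pi_k(r)\dd r,$$
where
$$\pi_k(r)=\int\mathbb P_z\big(x\sim_kZ_{t-r},\ Z_{t-r}\le D-1\big)
\dd\sigma_i(z)\le\|\sigma_i\|.$$
The terms with $k\le n+q$ contribute at most $q\|\sigma_i\|$ to the sum. For
$k>n+q$, the ranges $r>h$ together contribute at most
$$\|\sigma_i\|\sum_{k>n+q}e^{-2^kh}\le\|\sigma_i\|.$$
Finally, let $k>n+q$ and $r\le h$. Suppose that the event in the definition of
$\pi_k(r)$ occurs and that $|Z_{t-r}-\min(z+t-r,D)|\le\eta$. Since
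$Z_{t-r}\le D-1$, the minimum equals $z+t-r$. Hence
$|Z_{t-r}-z-t|\le\eta+h\le2h$. On the other hand, $x\sim_kZ_{t-r}$ implies
$$x-\theta_i(x)-Z_{t-r}\in[-h,h]+2^{-n}\mathbb Z.$$
Therefore $z\in x-\theta_i(x)-t+I$. By \eqref{transport},
$$\pi_k(r)\le\sigma_i\big(x-\theta_i(x)-t+I\big)+\eta\|\sigma_i\|.$$
There are at most $K$ values of $k$, so altogether
$$u_i(t,x)\le2^{-m}a_i(t,x)
+\Big(\alpha W+\frac{(q+1)W}K+\eta W\Big)\|\sigma_i\|.$$
Now \eqref{onepath} follows from \eqref{K} and $\eta W\le1$.

\medskip
\noindent\emph{Step 5. Adding up the paths.}
Weak-$L_1$ bounds cannot simply be summed, and this is where the phases
$\theta_i$ are needed. For nonnegative numbers $a_1,\dots,a_N$ we have
\begin{equation}\label{sum}
\sum_ia_i\le\max_ia_i+\Big(\sum_{i\ne j}a_ia_j\Big)^{1/2}.
\end{equation}
To see this, suppose that $a_1$ is the largest, expand $(\sum_{i\ge2}a_i)^2$ and
use $a_i^2\le a_1a_i$.

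If $z\in x-\theta_i(x)-t+I$ and $z'\in x-\theta_j(x)-t+I$, then
\begin{equation}\label{pair}
z-z'+\theta_i(x)-\theta_j(x)\in[-6h,6h]+2^{-n}\mathbb Z.
\end{equation}
This condition does not involve $t$. Define $v_m\ge0$ by
$$v_m(x)^2=W^2\sum_{i\ne j}(\sigma_i\otimes\sigma_j)
\big\{(z,z'):\eqref{pair}\text{ holds}\big\}.$$
Then \eqref{sum} gives, for all $t>0$,
\begin{equation}\label{generation}
\sum_ia_i(t,x)\le\max_i\|\sigma_i\|w_i(x)+v_m(x).
\end{equation}
For $i\ne j$ the difference $\theta_i-\theta_j$ is uniformly distributed on the
$2^q$ points of $h\mathbb Z/2^{-n}\mathbb Z$. For fixed $z,z'$, at most $13$ of
these points satisfy \eqref{pair}. Hence
$$\|v_m\|_1\le\|v_m\|_2\le\big(13W^22^{-q}\big)^{1/2}\sum_i\|\sigma_i\|
\le\sum_i\|\sigma_i\|.$$
We now combine \eqref{reduction}, \eqref{onepath} and \eqref{generation}. Since
$\sum_m2^{-m}=1$, we get a.e.\ on $[0,1)$
$$\sS^*f\le\sup_kE_k(f|_{[0,1)})+\sup_{m,i}\|\sigma_{m,i}\|w_{m,i}
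+\Big(6+\sum_mv_m\Big).$$
The first term has weak-$L_1$ norm at most $1$ by Doob's inequality. So does the
second, by \eqref{tail} and the union bound. The third has $L_1$-norm at most
$7$. This proves (i).

\medskip
\noindent\emph{Step 6. Proof of {\rm(iii)}.}
Fix $m$ and $i$, and omit $m$ once more. Let $g=g_{m,i}$ be the probability
density concentrated at the point $0$ of $\Gamma_i$. By \eqref{V} and
\eqref{duhamel}, $\sS_rg\ge e^{-\alpha r}\sQ_rg$ for all $r$. A second
application of these two formulas gives, on $[0,1)$,
\begin{equation}\label{lower}
\sS_tg\ge\alpha e^{-\alpha t}\int_0^te^{-r}\sum_{k\ge0}c_k(r)\,
\mathbb E_0\big[E_k\rho_{Z_{t-r}}\big]\dd r .
\end{equation}
Let $s\in[\delta,R]$. For $x\in[0,1)$ put
$x_0=2^{-n-K}\lfloor2^{n+K}x\rfloor$, and let $t=t(x)$ be the unique point of
$[s,s+2^{-n})$ with
$$t+\theta_i(x)\equiv x_0\pmod{2^{-n}}.$$
This is a simple function of $x$ with rational values, and $2^{-n}\le t\le R+1$.

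Suppose that $n<k<n+K$ and that the binary digit of $x$ in place $k+1$ is $1$.
Then $x_0$ lies in the right half of the dyadic interval of length $2^{-k}$
containing $x$. Let $2^{-k-3}\le r\le2^{-k-2}$; note that $r<t$. By
\eqref{transport}, we have $|Z_{t-r}-(t-r)|\le\eta$ with
$\mathbb P_0$-probability at least $1-\eta$. On this event $Z_{t-r}\le D-1$ and
$$Z_{t-r}+\theta_i(x)\equiv x_0-r'\pmod{2^{-n}}
\quad\text{for some }r'\in[0,2^{-k-1}].$$
Thus $x\sim_kZ_{t-r}$, and \eqref{Erho} shows that
$$\mathbb E_0\big[E_k\rho_{Z_{t-r}}(x)\big]
\ge(1-\eta)\frac{w_i(x)}{\bar w}2^{k-n}.$$
By \eqref{K} we have $e^{-\alpha t}e^{-r}(1-\eta)\ge1/4$. Also
$$\int_{2^{-k-3}}^{2^{-k-2}}c_k(r)\dd r
=2^{-k}\int_{1/8}^{1/4}(e^{-r}-e^{-2r})\dd r\ge\frac{2^{-k}}{80}.$$
If $x\in G$, there are at least $K/4$ such indices $k$. Hence \eqref{lower}
gives
$$(\sS_{t(x)}g)(x)\ge\frac{\alpha}4\cdot\frac{w_i(x)}{\bar w}\cdot
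\frac{2^{-n}}{80}\cdot\frac K4=\frac{2^{-m}w_i(x)}{1280}\ge2^{-m-11}w_i(x)$$
for a.e.\ $x\in G$, which is (iii).
\end{proof}

\begin{rem}
Up to time $R$, the mass that leaves a path is at most $\alpha R$, which is of
order $1/K$. Its effect on the maximal function is nevertheless independent of
$K$, because a fixed proportion of $K$ dyadic scales contribute equally. This is
why one source can produce the same peaks again in every time window of length
$2^{-n}$.
\end{rem}

\section{Proof of Theorem \ref{thm:max}}\label{sec:max}

Property (iii) of Theorem \ref{thm:S} allows us to choose the times in the two
factors almost independently. The following lemma makes this precise.

\begin{lemma}\label{lem:product}
Let $\sS$ be as in Theorem \ref{thm:S}, let $\sT$ be a symmetric diffusion
semigroup on $Y$, and fix $m$. Let $f_1,\dots,f_{N_m}\in L_1(Y)$ be nonnegative,
and let $\Theta\subset[\delta_m,R_m]$ be finite and nonempty. Put
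$$\varphi_i=\max_{s\in\Theta}\sT_sf_i,\qquad F_m=\sum_ig_{m,i}\otimes f_i.$$
Then for a.e.\ $(x,y)\in G_m\times Y$,
$$\sup_{0<t\le\max\Theta+\delta_m}(\sS_t\otimes\sT_t)F_m(x,y)
\ge2^{-m-11}\Big(\max_iw_{m,i}(x)\varphi_i(y)-e_m(x,y)\Big),$$
where $e_m$ is a nonnegative function on $[0,1)\times Y$ with
\begin{equation}\label{error}
\|e_m\|_1\le W_m\,\#\Theta\,\sum_i\sup_{0<r\le\delta_m}\|\sT_rf_i-f_i\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Define
$$e_m(x,y)=W_m\sum_i\sum_{s\in\Theta}
\big|\sT_{t_{m,i,s}(x)}f_i(y)-\sT_sf_i(y)\big|.$$
This function is measurable because the $t_{m,i,s}$ are simple. Integrating
first in $y$ and using the contractivity of $\sT_s$, we obtain \eqref{error}.
For $t=t_{m,i,s}(x)$, positivity and Theorem \ref{thm:S}\,(iii) give
$$(\sS_t\otimes\sT_t)F_m(x,y)\ge2^{-m-11}w_{m,i}(x)\,\sT_tf_i(y)
\ge2^{-m-11}\big(w_{m,i}(x)\,\sT_sf_i(y)-e_m(x,y)\big).$$
It remains to take the maximum over $i$ and $s$.
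\end{proof}

The right side of \eqref{error} tends to $0$ with $\delta_m$, and it does not
involve $\sS$. We may therefore choose the $f_i$, $\Theta$ and $W_m$ first, then
$\delta_m$, and construct $\sS$ last.

\begin{proof}[Proof of Theorem \ref{thm:max}]
Assume (ii), and let $\sS$ be of weak type $(1,1)$ on $X$. For
$F\in L_1(X\times Y)$ put $F^\sharp=\sup_t(\Id\otimes\sT_t)|F|$. By Fubini's
theorem, $\|F^\sharp\|_1\le C\|F\|_1$. Moreover
$$|(\sS_t\otimes\sT_t)F|\le(\sS_t\otimes\Id)F^\sharp .$$
Applying the weak type inequality for $\sS$ to $F^\sharp(\cdot,y)$ and
integrating in $y$, we obtain (i).

Now assume that (ii) fails. By positivity and monotone convergence, for each $m$
there are a probability density $f$ on $Y$, a finite set
$\Theta\subset(0,\infty)$ and numbers $0<a<b$ such that
$$\int_B\varphi\dd\nu\ge4^m,\quad\text{where}\quad
\varphi=\max_{s\in\Theta}\sT_sf,\quad B=\{a\le\varphi\le b\}.$$
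Take $N_m=1$, a power of two $W_m\ge b/a$, and $R_m=1+\max\Theta$. Choose
$\delta_m\le\min(1,\min\Theta)$ so small that the right side of \eqref{error} is
at most $1$. Let $\sS$ be the semigroup given by Theorem \ref{thm:S} for these
data. It is of weak type $(1,1)$.

Fix $m\ge2$ and consider $F_m=g_{m,1}\otimes f$, which has norm $1$. For
$y\in B$ we have $1\le b/\varphi(y)\le W_m$. Hence, by Theorem
\ref{thm:S}\,(ii), the set
$$\big\{(x,y)\in G_m\times B:\ w_{m,1}(x)\varphi(y)\ge b\big\}$$
has measure at least
$$|G_m|\int_B\frac{\varphi}{2b}\dd\nu\ge\frac{4^{m-1}}b.$$
The set $\{e_m>b/2\}$ has measure at most $2/b$. By Lemma \ref{lem:product},
$(\sS\otimes\sT)^*F_m\ge2^{-m-12}b$ a.e.\ on the difference of these two sets.
Therefore
$$\|(\sS\otimes\sT)^*F_m\|_{1,\infty}\ge2^{-m-12}(4^{m-1}-2).$$
This tends to infinity with $m$, so (i) fails.
\end{proof}

\section{Proof of Theorem \ref{thm:ae}}\label{sec:ae}

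To get divergence almost everywhere we use many paths at once. The required
functions on $Y$ come from a separation argument of the kind used in the
factorization theory of Nikishin and Maurey; see \cite{Ma}.

\begin{lemma}\label{lem:HB}
Let $Y'\subset Y_{\rm sing}$ have finite measure, and let $A,\tau,\epsilon>0$.
Then there are nonnegative functions $f_1,\dots,f_N$ on $Y$ with
$\sum_i\|f_i\|_1\le1$ and a finite nonempty set
$\Theta\subset\mathbb Q\cap(0,\tau)$ such that
$$\nu\Big\{y\in Y':\ \sum_i\max_{s\in\Theta}\sT_sf_i(y)<A\Big\}\le\epsilon.$$
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of real functions $\psi\in L_1(Y')$ such that
$\psi\le\sum_i\max_{s\in\Theta}\sT_sf_i$ on $Y'$ for some $(f_i)$ and $\Theta$
as in the statement. By joining families of functions and sets of times, we see
that $\mathcal C$ is convex. It contains all nonpositive functions. It suffices
to show that the constant $A+1$ lies in its closure.

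If not, the Hahn--Banach theorem gives a nonzero $\xi\in L_\infty(Y')$ with
$$C:=\sup_{\psi\in\mathcal C}\int_{Y'}\psi\,\xi\dd\nu<\infty.$$
Testing on nonpositive functions shows that $\xi\ge0$. Taking $N=1$ and letting
$\Theta$ increase, we get
$$\int_{Y'}\xi\sup_{0<t<\tau}|\sT_tf|\dd\nu\le C\|f\|_1,
\quad\forall f\in L_1(Y).$$
So $\{\xi>c\}$ is a regular set of positive measure for small $c>0$. This
contradicts the definition of $Y_{\rm sing}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ae}]
(i) Let $B$ satisfy \eqref{regular}. We repeat the first part of the proof of
Theorem \ref{thm:max} with
$$F^\sharp=\one_{X\times B}\sup_{0<t<\tau}(\Id\otimes\sT_t)|F|.$$
It shows that $F\mapsto\sup_{t<\tau}|(\sS_t\otimes\sT_t)F|$ is bounded from
$L_1(X\times Y)$ to weak $L_1(X\times B)$. For $F\in L_1\cap L_2$ the
convergence holds by Stein's theorem, applied to the symmetric diffusion
semigroup $\sS\otimes\sT$. By density it holds a.e.\ on $X\times B$ for every
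$F\in L_1$. Countably many such sets $B$ cover $Y_{\rm reg}$.

\medskip

(ii) Let $Y_m$ be sets of finite measure increasing to $Y_{\rm sing}$. For each
$m$ we apply Lemma \ref{lem:HB} with
$$Y'=Y_m,\qquad A=(2m+1)8^m,\qquad\tau=1/m,\qquad\epsilon=2^{-m}.$$
This gives functions $f_{m,1},\dots,f_{m,N_m}$ and a set $\Theta_m$. Write
$\varphi_{m,i}=\max_{s\in\Theta_m}\sT_sf_{m,i}$. Take a power of two
$W_m\ge N_m$ and $R_m=1$. Choose $\delta_m\le\min\Theta_m$ so small that the
right side of \eqref{error} is at most $2^{-m}$. Let $\sS$ be given by Theorem
\ref{thm:S}, and set
$$F=\sum_{m\ge1}2^{-m}F_m,\qquad F_m=\sum_ig_{m,i}\otimes f_{m,i}.$$
Then $F\ge0$ and $\|F\|_1\le1$.

Let $y$ satisfy $\sum_i\varphi_{m,i}(y)\ge(2m+1)8^m$. We claim that
\begin{equation}\label{maxw}
\Big|\Big\{x\in[0,1):\ \max_iw_{m,i}(x)\varphi_{m,i}(y)<8^m\Big\}\Big|
\le e^{-m}.
\end{equation}
If $\varphi_{m,i}(y)\ge8^m$ for some $i$, this set is empty because
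$w_{m,i}\ge1$. Otherwise, let $\mathcal I$ be the set of indices $i$ with
$\varphi_{m,i}(y)\ge8^m/W_m$. Since $W_m\ge N_m$, we have
$\sum_{i\in\mathcal I}\varphi_{m,i}(y)\ge2m\,8^m$. By Theorem
\ref{thm:S}\,(ii), the left side of \eqref{maxw} is at most
$$\prod_{i\in\mathcal I}\Big(1-\frac{\varphi_{m,i}(y)}{2\cdot8^m}\Big)
\le e^{-m},$$
as claimed.

It follows that, for $m\ge l$, the three conditions
$$x\in G_m,\qquad\max_iw_{m,i}(x)\varphi_{m,i}(y)\ge8^m,\qquad e_m(x,y)\le1$$
hold on $[0,1)\times Y_l$ outside a set of measure at most
$$(2^{-m}+e^{-m})\,\nu(Y_l)+2\cdot2^{-m}.$$
By the Borel--Cantelli lemma, for a.e.\ $(x,y)\in[0,1)\times Y_{\rm sing}$ they
hold for all large $m$. For these $m$, Lemma \ref{lem:product} gives
$$\sup_{0<t\le2/m}(\sS_t\otimes\sT_t)F(x,y)\ge2^{-2m-11}(8^m-1).$$
The right side tends to infinity, which proves (ii).
\end{proof}

\begin{rem}
The negative parts of Theorems \ref{thm:max} and \ref{thm:ae} do not use the
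symmetry of $\sT$. Their proofs apply to every strongly continuous semigroup of
positive contractions on $L_1(Y)$.
\end{rem}

\end{document}
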